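\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\NN{{\mathcal N}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\jap#1{\langle #1\rangle}

\begin{document}
\title[Edge and screw dislocations]{Edge and screw dislocations create spectrum in every gap of a periodic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a crystal, described by a periodic Lipschitz potential $V$, which contains a dislocation in the sense of Volterra: a defect of codimension two with a Burgers vector $b\ne0$, a long-range strain field and an arbitrary core. For edge, screw and mixed dislocations alike, we show that every energy in every gap of $-\Delta+V$ belongs to the spectrum for some position of the dislocation. In $\R^3$, a straight dislocation fills all gaps at every position unless its line and its Burgers vector lie in a common lattice plane, and a generic loop of length $R$ has of the order of $R$ eigenvalues in each interval inside a gap. The proofs rest on an exact sum rule for the climb of a dislocation. We also obtain a general theorem for translations parallel to a flat interface. Finally, an edge dislocation in the plane which is in elastic equilibrium is shown to bind infinitely many states at both ends of every gap, and we find their asymptotic distribution at non-degenerate band edges.
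\end{abstract}
\maketitle

\section{Introduction}

Crystals owe their plasticity to dislocations. To make one, cut the crystal along a half-plane, displace one face of the cut by a lattice vector $b$, add or remove material as needed, and let the lattice relax [HL]. Since $b$ is a period, the cut heals. What remains is a damaged core along the boundary line of the cut, surrounded by a strain field which decays like the inverse distance. The dislocation is of {\it edge} type if the {\it Burgers vector} $b$ is orthogonal to this line, of {\it screw} type if it is parallel, and {\it mixed} otherwise. The question whether such defects create electronic states in the band gaps goes back to the early days of semiconductor physics; see [L].

Spectral theory has mainly dealt with an idealization in which the defect is a hyperplane [DS]. One keeps a periodic potential $V$ on $\{x_1\ge0\}$ and replaces it by $V(x+te_1)$ on $\{x_1<0\}$. The one-dimensional case was analyzed by Korotyaev [Ko]. Hempel and Kohlmann [HK1] proved that, in the plane, each energy in a gap belongs to the spectrum for some $t$, and that the resulting surface states have positive density. Later work treats rotated half-crystals [HK2], non-periodic media on a tube [HKSV], and the relation to Chern numbers [Dr]. Gontier [G] showed that a cut at an irrational angle fills all gaps. The common mechanism is that a translation normal to the interface inserts a layer of cells, whose states have to cross the gap. A translation parallel to the interface inserts nothing, and an example in [HK1, Section 5] led the authors to doubt that there is a general theorem in this case.

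For true dislocations, the known results are of a different kind. Dislocations in topological insulators carry protected modes [RZV, TK]; Kubota [Ku] proved this for screw dislocations in tight-binding models. The invariants behind these modes vanish for $-\Delta+V$ with real $V$. The charge of a dislocation has been related to the bulk polarization, see [BHZQ, ZCS], and shallow levels have been computed in the effective mass approximation [L, DGYD]. We are not aware of an existence theorem for gap spectrum of $-\Delta+V$ in the presence of a true dislocation. The present paper provides such theorems, for all crystals and all gaps.

Let $d\ge2$, let $\Lambda\subset\R^d$ be a lattice, and let $V$ be a real Lipschitz function on $\T=\R^d/\Lambda$. We write $H[U]=-\Delta+U$ for bounded real $U$, and $H=H[V]$. A {\it gap} is a bounded component $(E_-,E_+)$ of $\R\setminus\sigma(H)$. If $N\ge1$ bands lie below it, then
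\[
 \NN=N/|\T|
\]
is the number of states per unit volume below the gap. We write $x=(z,x'')$ with $z=(x_1,x_2)$, and we take $L=\{z=0\}$ as the dislocation line. Its direction with respect to $\Lambda$ is arbitrary. The component of a vector $b$ in the $z$-plane is denoted by $b_\perp$.

A {\it displacement field} is a Lipschitz map $u\colon\{|z|\ge R_0\}\to\T$ such that $\nabla u(z)\to0$ as $|z|\to\infty$. Its Burgers vector $b\in\Lambda$ is the increment of a lift of $u$ along a positively oriented circle. A {\it dislocation} is a family of real potentials $(W_a)_{a\in\T}$, bounded and Lipschitz in $(a,x)$, such that, for some displacement field with $b\neq0$,
\begin{equation}\label{def}
 \sup_{a,\,x''}\,\bigl|W_a(x)-V(x+a+u(z))\bigr|\to0,\qquad |z|\to\infty.
\end{equation}
We put $H_a=H[W_a]$. The parameter $a$ is the position of the lattice relative to the line; it takes over the role of $t$. Apart from Lipschitz continuity, nothing is assumed about the core, which may vary along the line in an irregular way. The dislocation is called {\it straight} if $W_a(x+y)=W_{a+y}(x)$ for all $y\in L$. The simplest example is $W_a(x)=\chi(z)V(x+a+u(z))$, where $u$ is the field given by linear elasticity and $\chi$ cuts out the core.

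Our main result (Theorem \ref{main}) says that, for every dislocation,
\[
 \bigcup_{a\in\T}\sigma(H_a)\supset[\inf\sigma(H),\infty).
\]
This includes pure screw dislocations, although moving them neither adds nor removes material. In $\R^3$ there is usually no need to adjust $a$. If a straight dislocation has no {\it glide plane}, that is, if no lattice plane contains both $L$ and $b$, then each single operator $H_a$ has spectrum throughout all gaps, and its density of states per unit length is bounded below by a multiple of Lebesgue measure (Theorem \ref{line}). The condition on the glide plane is sharp (Proposition \ref{sharp}). A corresponding bound holds for the eigenvalues of large dislocation loops (Theorem \ref{loop}). Translation parallel to a flat interface also produces spectrum at every gap energy, provided that the position of the interface is allowed to vary (Theorem \ref{slip}). In the plane, finally, the elastic field of an edge dislocation binds infinitely many states at both ends of every gap, whatever the core and the position (Theorem \ref{bound}). We do not determine the spectral type in the filled gaps.

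The main tool is a sum rule for {\it climb}, the motion of a dislocation out of the plane spanned by $L$ and $b$. It states that the flow of states through the gap equals $\NN$ times the volume of inserted material. It combines the counting of cells from [HK1] with a trace formula in the spirit of Kellendonk's boundary pressure [Ke]. On the physical level it is an instance of the Thouless pump [T], and it agrees with the response formulas of [BHZQ]. The screw case is reduced to the sum rule by a small shear. This imitates the known fact that screw dislocations climb by bending [HL].

Section 2 collects facts on slowly deformed crystals, and Section 3 contains the sum rule. The main theorem is proved in Section 4, and lines and loops in $\R^3$ are treated in Section 5. Section 6 deals with slip along a flat interface and with an example of muffin tin type. Section 7 is devoted to bound states in the plane. The Appendix proves two estimates for the local density of states. For Floquet theory we refer to [RS].

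\section{Slowly deformed crystals}

From now on a gap $(E_-,E_+)$ of $H$ is fixed, and $\jap x=(1+|x|^2)^{1/2}$. We first recall that the presence of a gap can be checked locally.

\begin{lem}\label{local}
Let $\|U\|_\infty\le K$, $|E|\le K$ and $0<\gamma\le1\le\ell$. Suppose that for every ball of radius $\ell$ there is a bounded real $U'$ such that $\dist(E,\sigma(H[U']))\ge\gamma$ and $|U-U'|\le\eps$ on that ball. Then
\[
 \dist(E,\sigma(H[U]))\ge\gamma-\eps-C/\ell,\qquad C=C(d,K).
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth, real and supported in the unit ball, with $\|\chi\|_2=1$. Put $\chi_p(x)=\ell^{-d/2}\chi((x-p)/\ell)$. For $\varphi\in H^2(\R^d)$ we have
\[
 (\gamma-\eps)\|\chi_p\varphi\|\le\|(H[U]-E)\chi_p\varphi\|\le\|\chi_p(H[U]-E)\varphi\|+\|[\Delta,\chi_p]\varphi\|.
\]
Taking the $L_2$-norm in $p$ gives
\[
 (\gamma-\eps)\|\varphi\|\le\|(H[U]-E)\varphi\|+C\ell^{-1}\|\varphi\|_{H^1}.
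\]
Now insert a Weyl sequence for any $\lambda\in\sigma(H[U])$ with $|\lambda-E|\le1$.
\end{proof}

\begin{cor}\label{strain}
For each compact interval $J\subset(E_-,E_+)$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[$(i)$] If $v\colon\R^d\to\R^d$ is $\delta$-Lipschitz and $|U(x)-V(x+v(x))|\le\delta$ for all $x$, then $J\cap\sigma(H[U])=\emptyset$.
\item[$(ii)$] If $A$ is a matrix with $\|A-I\|\le\delta$, then the periodic potential $V(Ax+a)$ has exactly $N$ bands below $J$.
\end{enumerate}
\end{cor}

\begin{proof}
For $(i)$, apply Lemma \ref{local} with $\ell=\delta^{-1/2}$ and translates of $V$. For $(ii)$, note that the Bloch eigenvalues depend continuously on $A$. By $(i)$ they do not meet $J$ along the segment from $I$ to $A$.
\end{proof}

Let $f$ be a real smooth function whose support is bounded above. Then $f(H[U])$ has a continuous kernel, and we put
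\[
 \rho_f(U;x)=f(H[U])(x,x).
\]
For $f\ge0$ we have $\rho_f\ge0$ and $\tr f(H[U])=\int\rho_f(U;x)\,dx$. The following lemma is proved in the Appendix. Part $(ii)$ is a version of the Birman--Solomyak formula [BiS].

\begin{lem}\label{density}
Let $n\in\N$, and let all potentials be bounded by $K$.
\begin{enumerate}
\item[$(i)$] With a constant $C=C(d,f,n,K)$, we have $|\rho_f(U;x)|\le C$ and
\[
 |\rho_f(U;x)-\rho_f(U';x)|\le C\sup_y\,\jap{x-y}^{-n}|U(y)-U'(y)|.
\]
\item[$(ii)$] If $[0,T]\ni s\mapsto U_s$ is Lipschitz in the supremum norm and $U_s-U_0$ is supported in a fixed compact set, then
\[
 \int\bigl(\rho_f(U_T;x)-\rho_f(U_0;x)\bigr)\,dx=\int_0^T\!\!\int\rho_{f'}(U_s;x)\,\partial_sU_s(x)\,dx\,ds.
\]
\end{enumerate}
\end{lem}

\begin{cor}\label{decay}
Let $g\in C_c^\infty(E_-,E_+)$, and let $\delta$ belong to an interval $J\supset\supp g$ as in Corollary \ref{strain}. Suppose that $|U(y)-V(y+v(y))|\le\delta$ for $|y-x|\le r$, where $v$ is $\delta$-Lipschitz on this ball. Then $|\rho_g(U;x)|\le C_n\jap r^{-n}$ for all $n$.
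\end{cor}

\begin{proof}
Extend $v$ to $\R^d$ by composing it with the projection onto the ball. Let $U'=U$ on the ball and $U'(y)=V(y+v(y))$ outside. Then $g(H[U'])=0$, and Lemma \ref{density}$(i)$ applies.
\end{proof}

For a dislocation we may take $r=|z|/2$ if $|z|$ is large. Hence
\begin{equation}\label{tube}
 |\rho_g(W_a;x)|\le C_n\jap z^{-n},\qquad a\in\T,\ x\in\R^d .
\end{equation}

\section{Climb of a dislocation}

Let $(W_a)$ be a dislocation. Fix $a\in\T$ and a unit vector $e\perp L$, and put
\begin{equation}\label{move}
 W^s(x)=W_{a+se}(x-se),\qquad s\ge0 .
\end{equation}
This describes the line moving in the direction $e$ through a lattice at rest. The operator $H[W^s]$ is unitarily equivalent to $H_{a+se}$. For $g\in C_c^\infty(E_-,E_+)$ with $\int g=1$, let
\[
 I_T(W)=T^{1-d}\int_0^T\!\!\int_{\R^2\times[0,T]^{d-2}}\rho_g(W^s;x)\,\partial_sW^s(x)\,dx\,ds .
\]
The integral converges by \eqref{tube}. Our aim in this section is the following sum rule.

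\begin{thm}\label{sum}
We have $\lim_{T\to\infty}I_T(W)=-\NN\det(b_\perp,e)$.
\end{thm}

The idea is as follows. The gap states live near the line, so we may change the far field at little cost. We choose it in such a way that the crystal is perfect outside a thick half-plane which ends at the line. Moving the line then merely shortens this half-plane, and it remains to count the states which the half-plane carries.

After a rotation of the $z$-plane we may assume $e=e_2$, so that $\det(b_\perp,e)=b_1$. Let $f(\lambda)=\int_\lambda^\infty g$ and $\eta(t)=\min\{1,\max\{0,t\}\}$. Throughout this section, $R$ is a large positive number which is the first coordinate of some $m\in\Lambda$. Constants $C$ do not depend on $R$ or $T$. We put
\[
 V^\flat(x)=V(x+a),\qquad V^\sharp(x)=V\bigl(x+a-b\,\eta(x_1/R)\bigr),\qquad S_T=\R\times[0,T]^{d-1}.
\]
Since $b\in\Lambda$, the two potentials agree outside the slab $0<x_1<R$. The first lemma counts the states in this slab.

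\begin{lem}\label{slab}
For large $R$,
\[
 \limsup_{T\to\infty}\Bigl|\,T^{1-d}\int_{S_T}\bigl(\rho_f(V^\sharp;x)-\rho_f(V^\flat;x)\bigr)\,dx+\NN b_1\Bigr|\le C/R .
\]
\end{lem}

\begin{proof}
Let $Ax=x-x_1b/R$ and $V^A(x)=V(Ax+a)$. Since $V$ is Lipschitz and $b$ is a period,
\[
 |V^\sharp-V^A|\le\frac CR\dist(x_1,[0,R]),\qquad |V^\sharp-V^\flat|\le\frac CR\dist(x_1,\R\setminus(0,R)).
\]
We apply Lemma \ref{density}$(i)$ with $n=3$. It shows that $\rho_f(V^\sharp;x)$ agrees with $\rho_f(V^A;x)$ inside the slab and with $\rho_f(V^\flat;x)$ outside, up to an error $CR^{-1}\jap{\dist(x_1,\{0,R\})}^{-2}$. The normalized integral in the lemma therefore differs by at most $C/R$ from
\begin{equation}\label{cells}
 T^{1-d}\int_{[0,R]\times[0,T]^{d-1}}\bigl(\rho_f(V^A;x)-\rho_f(V^\flat;x)\bigr)\,dx .
\end{equation}
The two densities are continuous and periodic, with lattices $A^{-1}\Lambda$ and $\Lambda$. By Floquet theory and Corollary \ref{strain}, their mean values are $\NN\det A=\NN(1-b_1/R)$ and $\NN$. The vector $m$ is a period of both, because $Am=m-b\in\Lambda$.

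For a continuous periodic function $F$ which has $m$ among its periods,
\[
 T^{1-d}\int_{[0,R]\times[0,T]^{d-1}}F\,dx\to R\cdot\operatorname{mean}F,\qquad T\to\infty.
\]
Indeed, by uniform approximation it suffices to consider $F=e^{ik\cdot x}$ with $k\ne0$. If $k$ is not parallel to $e_1$, the limit is zero. Otherwise $k_1R=k\cdot m$ is a non-zero multiple of $2\pi$, and the integral vanishes. Thus \eqref{cells} tends to $-\NN b_1$.
\end{proof}

The second lemma provides the new far field.

\begin{lem}\label{cut}
For large $R$ there are potentials $\widetilde W^s$, bounded and Lipschitz in $s$, such that $|I_T(W)-I_T(\widetilde W)|\le C/R$ for all $T$ and
\begin{equation}\label{far}
 \widetilde W^s(x)=\begin{cases}V^\sharp(x),&x_2>s,\\ V^\flat(x),&x_2\le s,\end{cases}\qquad\text{for }|z-se_2|\ge3R .
\end{equation}
\end{lem}

\begin{proof}
Let $\theta(z)=\arg z/2\pi\in\R/\Z$. Then $u=b\theta+v$, where $v$ can be taken with values in $\R^d$. We have $\nabla v\to0$, and hence $v(z)=o(|z|)$.

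On $\{|z|\ge3\}$, the function which equals $-\eta(x_1)$ for $x_2>0$ and $0$ for $x_2\le0$ is a Lipschitz map into $\R/\Z$ with winding number $1$. It therefore extends to a Lipschitz map $\Theta\colon\{|z|\ge1\}\to\R/\Z$ with $\Theta=\theta$ for $|z|\le2$. Let $\chi$ be a smooth cut-off with $\chi=1$ for $|z|\le1$ and $\chi=0$ for $|z|\ge2$. For $|z|\ge R$ and $a'\in\T$ we define
\begin{align*}
 \tilde u(z)&=b\,\Theta(z/R)+\chi(z/R)v(z),\\
 \widetilde W_{a'}(x)&=V(x+a'+\tilde u(z))+\chi(z/R)\bigl[W_{a'}(x)-V(x+a'+u(z))\bigr].
\end{align*}
For $|z|\le R$ we keep $\tilde u=u$ and $\widetilde W_{a'}=W_{a'}$. Then $\sup_{|z|\ge R}|\nabla\tilde u|\to0$ as $R\to\infty$, and $\widetilde W$ is bounded and Lipschitz, uniformly in $R$. Define $\widetilde W^s$ as in \eqref{move}. Then \eqref{far} holds.

Put $r=|z-se_2|$. For $r<R/2$ we have $\partial_s\widetilde W^s=\partial_sW^s$, and the densities $\rho_g(W^s;x)$ and $\rho_g(\widetilde W^s;x)$ differ by at most $CR^{-3}$, by Lemma \ref{density}$(i)$. For $r\ge R/2$, both are bounded by $Cr^{-3}$, by Corollary \ref{decay}. Integration over $z$ gives the bound $C/R$.
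\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Fix $R$ and let $Q=[0,T]^{d-2}$. Put $U_s=\widetilde W^s$ for $x''\in Q$ and $U_s=\widetilde W^0$ for $x''\notin Q$. (For $d=2$, simply $U_s=\widetilde W^s$.) By \eqref{far}, $\partial_s\widetilde W^s$ vanishes for $|z-se_2|>3R$. So for $0\le s\le T$ the difference $U_s-U_0$ is supported in
\begin{equation}\label{box}
 [-3R,3R]\times[-3R,T+3R]\times Q .
\end{equation}
Since $f'=-g$, Lemma \ref{density}$(ii)$ yields
\begin{equation}\label{bs}
 \int\bigl(\rho_f(U_0;x)-\rho_f(U_T;x)\bigr)dx=\int_0^T\!\!\int_{\R^2\times Q}\rho_g(U_s;x)\,\partial_s\widetilde W^s(x)\,dx\,ds .
\end{equation}
On the right we replace $\rho_g(U_s;x)$ by $\rho_g(\widetilde W^s;x)$. For $d\ge3$ this causes an error of at most $C\jap{\dist(x'',\partial Q)}^{-2}$. Hence the right side equals $T^{d-1}I_T(\widetilde W)+O_R(T^{d-2})$.

To evaluate the left side, let $r(x)$ be the distance from $x$ to $\partial S_T\cap\{x_1=0\}$. We claim that
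\begin{equation}\label{rim}
 \bigl|\rho_f(U_0;x)-\rho_f(U_T;x)-1_{S_T}(x)\bigl(\rho_f(V^\sharp;x)-\rho_f(V^\flat;x)\bigr)\bigr|\le C_{n,R}\jap{r(x)}^{-n}.
\end{equation}
If $x\notin S_T$ or $|x_1|\ge r(x)/2$, then $x$ has distance at least $r(x)/2-CR$ from the set \eqref{box}. In the case $|x_1|\ge r(x)/2$, the same is true of its distance from the slab where $V^\sharp\ne V^\flat$. So Lemma \ref{density}$(i)$ applies to each difference separately. In the remaining case, $x\in S_T$ and $\dist(x,\partial S_T)\ge r(x)/2$. By \eqref{far}, $U_0=V^\sharp$ and $U_T=V^\flat$ at all points of $S_T$ whose distance from $\partial S_T$ exceeds $3R$, and \eqref{rim} follows again from Lemma \ref{density}$(i)$.

For $n>d$, the integral of the right side of \eqref{rim} is $O_R(T^{d-2})$. We divide \eqref{bs} by $T^{d-1}$ and use Lemmas \ref{slab} and \ref{cut} to find
\[
 \limsup_{T\to\infty}|I_T(W)+\NN b_1|\le C/R .
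\]
Since $R$ can be arbitrarily large, the proof is complete.
\end{proof}

\begin{rem}
Let $d=2$ and $e=m/|m|$ with $m\in\Lambda$. Then $H_{a+se}$ is periodic in $s$, and the sum rule becomes
\[
 \int_0^{|m|}\tr\bigl(g(H[W^s])\,\partial_sW^s\bigr)\,ds=-N\det(b,m)/|\T| .
\]
If $s\mapsto W^s$ is $C^1$ in the supremum norm, then by the Feynman--Hellmann formula the left side is the net number of eigenvalues that cross the gap upwards. So $N$ eigenvalues descend for each inserted cell. This is the analogue of [HK1, Theorem 2.2] for a true dislocation.
\end{rem}

\section{Edge and screw dislocations}

We can now prove the main result.

\begin{thm}\label{main}
Let $(W_a)$ be a dislocation. For every $E\ge\inf\sigma(H)$ there is $a\in\T$ such that $E\in\sigma(H_a)$.
\end{thm}

\begin{proof}
By \eqref{def}, there are arbitrarily large balls on which $W_a$ is arbitrarily close to a translate of $V$. Weyl sequences thus give $\sigma(H)\subset\sigma(H_a)$ for all $a$. So let $E\in(E_-,E_+)$, and suppose that $E\notin\sigma(H_a)$ for all $a$. By continuity and compactness there is $\gamma\in(0,1)$ with
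\begin{equation}\label{unif}
 \dist(E,\sigma(H_a))\ge\gamma,\qquad a\in\T .
\end{equation}

(1) Suppose that $b_\perp\ne0$. Choose $g$ with support so close to $E$ that $g(H_a)=0$ for all $a$, and choose $e\perp b_\perp$. Then $I_T(W)=0$ for all $T$, which contradicts Theorem \ref{sum}.

(2) Suppose that $b_\perp=0$. Consider the shear $Ax=x+\eps(b\cdot x)e_1$, with $\eps>0$ small, and put
\[
 \Lambda'=A^{-1}\Lambda,\quad V'=V\circ A,\quad u'=A^{-1}u,\quad W'_{a'}(x)=W_{Aa'+(A-I)x}(x),
\]
where $a'\in\R^d/\Lambda'$. With $a=Aa'+(A-I)x$ we have
\[
 V'(x+a'+u'(z))=V(x+a+u(z)).
\]
Hence $(W'_{a'})$ is a dislocation of the crystal $V'$, along the same line. Its Burgers vector is
\[
 b'=A^{-1}b=b-\eps|b|^2e_1,
\]
so $b'_\perp\ne0$. By Corollary \ref{strain}, $E$ lies in a gap of $H[V']$, with $N$ bands below it.

On a ball with center $p$ and radius $\eps^{-1/2}$, the potential $W'_{a'}$ differs by $O(\eps^{1/2})$ from $W_a$ with $a=Aa'+(A-I)p$. By \eqref{unif} and Lemma \ref{local}, $\dist(E,\sigma(H[W'_{a'}]))\ge\gamma/2$ for all $a'$, if $\eps$ is small. This contradicts part (1), applied to $W'$.
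\end{proof}

\section{Dislocation lines and loops in three dimensions}

Let $d=3$, and let $(W_a)$ be straight. We first define the density of gap states per unit length. For $g\in C_c^\infty(E_-,E_+)$ put
\[
 G(a)=\int_{\R^2}\rho_g(W_a;(z,0))\,dz .
\]
This function is continuous on $\T$, by \eqref{tube} and Lemma \ref{density}$(i)$. Let $\T_L$ be the closure of the image of $L$ in $\T$. By straightness and the Kronecker--Weyl theorem,
\begin{equation}\label{birk}
 \frac1T\int_{\R^2\times[0,T]}\rho_g(W_a;x)\,dx=\frac1T\int_0^TG(a+te_3)\,dt\to\overline G(a),
\end{equation}
uniformly in $a$, where $\overline G(a)$ is the mean of $G$ over $a+\T_L$. The map $g\mapsto\overline G(a)$ is a positive linear functional, so $\overline G(a)=\int g\,d\nu_a$ for a Radon measure $\nu_a$ on the gap. We call $\nu_a$ the {\it line density of states}. Its support is contained in $\sigma(H_a)$. Conversely, if $g\ge0$ and $g(H_a)\ne0$, then $G$ does not vanish identically on $a+\T_L$, so $\overline G(a)>0$. By Theorem \ref{main}, each open interval in the gap therefore has positive $\nu_a$-measure for some $a$.

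Much more is true in the absence of a glide plane. Here a {\it lattice plane} is a plane spanned by two vectors of $\Lambda$. If there is no glide plane, then $L$ contains no non-zero lattice vector, and there are two cases.
\begin{itemize}
\item $L$ lies in no lattice plane. Then $\T_L=\T$, and we put $b_*=|b_\perp|$.
\item $L$ lies in exactly one lattice plane $\Pi$. Then $\T_L$ is the image of $\Pi$, and we put $b_*=\dist(b,\Pi)$.
\end{itemize}
In both cases $b_*>0$. Let $M$ be a constant such that $|W_{a+y}(x-y)-W_a(x)|\le M|y|$ for all $a$, $x$ and all $y\perp L$.

\begin{thm}\label{line}
Let $(W_a)$ be a straight dislocation in $\R^3$ without glide plane. Then, for every $a\in\T$, we have $\sigma(H_a)\supset[\inf\sigma(H),\infty)$, and
\[
 \nu_a(J)\ge\frac{\NN b_*}{M}\,|J|\qquad\text{for all intervals }J\subset(E_-,E_+).
\]
\end{thm}

\begin{proof}
Choose the unit vector $e\perp L$ orthogonal to $b_\perp$ in the first case, and in $\Pi$ in the second. Then $|\det(b_\perp,e)|=b_*$, and $se\in\T_L$ for all $s$. For $g\ge0$ with $\int g=1$, \eqref{birk} gives
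\[
 |I_T(W)|\le\frac M{T^2}\int_0^T\!\!\int_0^TG(a+se+te_3)\,dt\,ds\to M\,\overline G(a).
\]
By Theorem \ref{sum}, $\int g\,d\nu_a\ge\NN b_*/M$. Both assertions follow.
\end{proof}

Dislocations in real crystals are curved, and they often form closed loops. Let $\Gamma\subset\R^3$ be a smooth simple closed curve with unit tangent $\tau$, and let $r(x)=\dist(x,\Gamma)$. Let $u\colon\R^3\setminus\Gamma\to\T$ be a $C^1$ map with Burgers vector $b\neq0$ along small circles around $\Gamma$. We assume that
\begin{equation}\label{loopfield}
 |\nabla u|\le C_0/r,\qquad r\,|\partial_\tau u|\to0\quad\text{as }r\to0,
\end{equation}
where $\tau$ is taken at the nearest point of $\Gamma$. An example is $u=b\,\Omega/4\pi$, where $\Omega(x)$ is the solid angle under which $\Gamma$ is seen from $x$. Let $\chi$ be a Lipschitz function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The loop $R\Gamma$ is described by the potential
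\[
 U_R(x)=\chi\bigl(\dist(x,R\Gamma)\bigr)\,V\bigl(x+u(x/R)\bigr).
\]
Let $\Gamma_*$ be the set of points of $\Gamma$ whose tangent is parallel to no lattice plane. It has countable complement if $\Gamma$ has non-vanishing curvature and torsion, or if $\Gamma$ is analytic and not planar.

\begin{thm}\label{loop}
Let $J\subset(E_-,E_+)$ be a compact interval, and let $n_R(J)$ be the rank of the spectral projection of $H[U_R]$ for $J$. Then $n_R(J)=O(R)$, and
\[
 \liminf_{R\to\infty}\frac{n_R(J)}R\ge\frac{\NN|J|}{M_0}\int_{\Gamma_*}|b\times\tau|\,dp ,
\]
where $dp$ is arc length and $M_0=\operatorname{Lip}(\chi)\|V\|_\infty+C_0\|\chi\|_\infty\operatorname{Lip}(V)$.
\end{thm}

\begin{proof}
Let $0\le g\in C_c^\infty(E_-,E_+)$. Corollary \ref{decay} gives $\rho_g(U_R;x)\le C\jap{\dist(x,R\Gamma)}^{-4}$. Hence $\tr g(H[U_R])=O(R)$, which is the upper bound.

Fix $p\in\Gamma_*$, and choose coordinates with $\tau(p)=e_3$. By \eqref{loopfield} and the Arzel\`a--Ascoli theorem, each sequence $R\to\infty$ has a subsequence along which $Rp\to a$ in $\T$ and $u(p+x/R)\to u_\infty(z)$, locally uniformly off the axis. The limit does not depend on $x_3$, it has Burgers vector $\pm b$, and $|\nabla u_\infty|\le C_0/|z|$. Along this subsequence,
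\[
 U_R(Rp+x)\to W_a(x):=\chi(|z|)\,V(x+a+u_\infty(z))
\]
locally uniformly. By Lemma \ref{density}$(i)$, the densities $\rho_g$ converge as well.

Theorem \ref{line} applies to each such limit, with $b_*=|b\times\tau(p)|$ and $M=M_0$. The bound \eqref{tube} is uniform over all limits, and the functions $G$ are equicontinuous. So the convergence in \eqref{birk} is uniform over all limits, too. With the cylinder $Z_T(p)=\{|z|\le T,\ 0\le x_3\le T\}$ we conclude that
\begin{equation}\label{cyl}
 \liminf_{T\to\infty}\,\liminf_{R\to\infty}\,\frac1T\int_{Rp+Z_T(p)}\rho_g(U_R;x)\,dx\ge\frac{\NN|b\times\tau(p)|}{M_0}\int g .
\end{equation}

For fixed $T$ and any $x$, the set of $p\in\Gamma$ with $x\in Rp+Z_T(p)$ has length at most $(1+o(1))T/R$ as $R\to\infty$. Indeed, these points lie on an arc of length $O(T/R)$, along which $\tau(p)\cdot(x-Rp)$ has derivative $-R+O(T)$. Therefore
\[
 \frac{1+o(1)}R\,\tr g(H[U_R])\ge\int_{\Gamma_*}\frac1T\int_{Rp+Z_T(p)}\rho_g(U_R;x)\,dx\,dp .
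\]
We apply Fatou's lemma, first in $R$ and then in $T$, and use \eqref{cyl}. Finally, we choose $g\le1_J$ with $\int g$ close to $|J|$.
\end{proof}

\section{Slip planes and muffin tin potentials}

We return to flat interfaces, in any dimension $d\ge2$. For $\Lambda=\Z^2$ and $b=(0,1)$, the next theorem concerns the translation in the $y$-direction of [HK1, Section 5]. The example given there shows that the position $c$ of the interface cannot be prescribed. It turns out that this is the only obstacle to a general theorem.

\begin{thm}\label{slip}
Let $0\ne b\in\Lambda$ and $E\in(E_-,E_+)$. Then there are $t\in(0,1)$ and $c\in\R$ such that $E\in\sigma(H[S])$, where
\[
 S(x)=\begin{cases}V(x),&x_1\ge c,\\ V(x+tb),&x_1<c.\end{cases}
\]
\end{thm}

We prove this by letting $t$ increase slowly from $0$ to $1$ along the interface. The result is a dislocation with a wide core, as in the model of Peierls and Nabarro [HL].

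\begin{proof}
For $0<\eps<1$ let $\zeta(x)=\eta(-x_1/\eps)$, with $\eta$ as in Section 3. For $\eps=0$ let $\zeta$ be the characteristic function of $\{x_1<0\}$. Put
\[
 S^\eps_{t,a}(x)=(1-\zeta(x))\,V(x+a)+\zeta(x)\,V(x+a+tb),\qquad t\in[0,1],\ a\in\T .
\]
Each $S^0_{t,a}$ is a translate of one of the potentials $S$, and it is a translate of $V$ for $t=0$ and $t=1$. If the theorem were false, compactness would give $\gamma\in(0,1)$ with $\dist(E,\sigma(H[S^0_{t,a}]))\ge2\gamma$ for all $t$ and $a$. The difference $S^\eps_{t,a}-S^0_{t,a}$ is bounded and supported in a slab of width $\eps$, so its norm as an operator from $H^1$ to $L_2$ is $O(\eps^{1/2})$. We can therefore fix $\eps>0$ such that
\begin{equation}\label{slipgap}
 \dist(E,\sigma(H[S^\eps_{t,a}]))\ge\gamma\qquad\text{for all }t,\ a .
\end{equation}

Let $\vartheta(z)=\eta(\frac12-x_2/\jap z)$, so that $|\nabla\vartheta|\le C/\jap z$. For $R\ge1$ we define
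\begin{equation}\label{pn}
 W_a(x)=S^\eps_{\vartheta(z/R),\,a}(x).
\end{equation}
If $|z|\ge2R$ and $|x_1|\le1$, then $\vartheta(z/R)$ equals $0$ for $x_2>0$ and $1$ for $x_2<0$. Hence $W_a(x)=V(x+a+u(z))$ for $|z|\ge2R$, where $u=b\,\vartheta(z/R)$ for $x_1<0$ and $u=0$ for $x_1\ge0$. As a map into $\T$, this $u$ is a displacement field with Burgers vector $b$. So $(W_a)$ is a straight dislocation.

On any ball of radius $R^{1/2}$, $W_a$ differs by $O(R^{-1/2})$ from $S^\eps_{t,a}$ with a constant $t$. By \eqref{slipgap} and Lemma \ref{local}, $E\notin\sigma(H_a)$ for all $a$ if $R$ is large. This contradicts Theorem \ref{main}.
\end{proof}

The same construction, applied to a crystal of narrow, well separated wells, shows that Theorem \ref{line} is sharp.

\begin{prop}\label{sharp}
Let $d=3$, and suppose that $L$ and $0\neq b\in\Lambda$ lie in a common lattice plane. Then there are a smooth periodic $V$, an energy $E$ in a gap of $H$, a straight dislocation along $L$ with Burgers vector $b$, and $a\in\T$, such that $E\notin\sigma(H_a)$.
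\end{prop}

\begin{proof}
We may assume that the plane is $\{x_1=0\}$. Then $b_1=0$, and the first coordinates of the lattice vectors form a group $h_0\Z$ with $h_0>0$. Choose a real $v\in C_c^\infty(\{|x|<1\})$ with $\inf\sigma(H[v])<-1$ and $-1\notin\sigma(H[v])$. For small $h>0$ put
\[
 V(x)=\sum_{m\in\Lambda}h^{-2}v\Bigl(\frac{x-m}h\Bigr),\qquad E=-h^{-2},\qquad a=\frac{h_0}2e_1,\qquad\eps=h .
\]
The layer $|x_1|\le\eps$ meets none of the wells of $V(x+a+tb)$. Thus $S^\eps_{t,a}$ is a sum of identical wells, whose mutual distances are bounded below independently of $t$ and $h$. We rescale $x$ by $h$ and apply Lemma \ref{local}, with a single well as comparison potential and $\ell$ of order $1/h$. For small $h$ this gives \eqref{slipgap} for the present $a$, for all $t$ and some $\gamma>0$.

In particular $E\notin\sigma(H)$. A compactly supported trial function for $H[v]$ shows that $E>\inf\sigma(H)$, so $E$ lies in a gap. As in the preceding proof, the dislocation \eqref{pn} has $E\notin\sigma(H_a)$ for large $R$.
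\end{proof}

\section{Bound states of an edge dislocation in the plane}

So far we have not used that the strain field is in elastic equilibrium. We now show that this condition alone produces gap states near the band edges, at every position of the dislocation.

Let $d=2$. Let $\mathsf C$ be an elasticity tensor, that is, a positive definite symmetric operator on the symmetric $2\times2$ matrices, with the scalar product $X:Y=\sum X_{ij}Y_{ij}$. Let $u\colon\R^2\setminus\{0\}\to\T$ be smooth with Burgers vector $b\ne0$, and write $\beta_{ij}=\partial_ju_i$ and $\beta^{\rm s}=(\beta+\beta^T)/2$. We assume that $\beta$ is homogeneous of degree $-1$ and that $\operatorname{div}\mathsf C\beta^{\rm s}=0$ on $\R^2$ in the sense of distributions. This is the field of an edge dislocation in anisotropic linear elasticity. Let $U$ be any bounded real potential with
\[
 U(x)=V(x+u(x))+o(1/|x|),\qquad|x|\to\infty .
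\]
By Corollary \ref{decay}, $g(H[U])$ has finite trace for $0\le g\in C_c^\infty(E_-,E_+)$. So the spectrum of $H[U]$ in the gap is discrete.

Let $E_*=E_\varsigma$, $\varsigma=\pm$, be one of the two ends of the gap. Let $N_*(\eps)$ be the number of eigenvalues of $H[U]$ between the midpoint of the gap and $E_*$ whose distance from $E_*$ exceeds $\eps$. To a Bloch solution $\psi$ of $H\psi=E_*\psi$ with $\operatorname{mean}|\psi|^2=1$ we associate the matrix
\[
 \Xi=2\operatorname{Re}\operatorname{mean}\,(\nabla\psi\otimes\overline{\nabla\psi}),
\]
the deformation potential of Bardeen and Shockley [BaS]. It is not zero, since otherwise $\psi$ and $V$ would be constant.

We call $E_*$ {\it non-degenerate} if it is attained only at finitely many quasi-momenta $k_j$, as a simple eigenvalue, and the band function has Hessian $2\varsigma B_j$ with $B_j>0$ at $k_j$. For the genericity of this property see [TY]. In this case we denote the deformation potential at $k_j$ by $\Xi_j$.

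\begin{thm}\label{bound}
At both ends of every gap, $\liminf_{\eps\downarrow0}\eps N_*(\eps)>0$. If $E_*$ is non-degenerate, then
\[
 \lim_{\eps\downarrow0}\eps N_*(\eps)=\frac1{16\pi}\sum_j(\det B_j)^{-1/2}\int_{|\omega|=1}(\Xi_j:\beta(\omega))^2\,d\omega .
\]
\end{thm}

The limit is the phase space volume suggested by the effective mass picture of [L, DGYD]. For decaying perturbations of a periodic potential, such asymptotics were obtained by Raikov [R]. Here $U-V$ does not decay, and the crystal looks periodic only in local coordinates. We first show that the strain cannot be invisible at a band edge.

\begin{lem}\label{odd}
For each real symmetric matrix $\Xi\ne0$, the function $\Xi:\beta$ is odd and not identically zero.
\end{lem}

\begin{proof}
The Fourier transform $\hat\beta$ is homogeneous of degree $-1$ and smooth away from $0$. Let $\xi^\perp=(-\xi_2,\xi_1)$ and $X=\xi^\perp\otimes\xi^\perp$. Since $\partial_1\beta_{i2}-\partial_2\beta_{i1}=b_i\delta_0$, we have $\hat\beta\xi^\perp=-ib$, and so $\hat\beta^{\rm s}:X=-i\,b\cdot\xi^\perp$. By equilibrium, the symmetric matrix $\mathsf C\hat\beta^{\rm s}$ annihilates $\xi$, so it is a multiple of $X$. It follows that
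\[
 \Xi:\hat\beta(\xi)=-i\,\frac{(b\cdot\xi^\perp)\,(\mathsf C^{-1}\Xi:X)}{\mathsf C^{-1}X:X}.
\]
This function is odd, and its numerator is a product of non-zero polynomials.
\end{proof}

Fix $E$ in the gap, strictly closer to $E_*$ than to the other end, and put $\gamma=|E_*-E|$. For an operator $P$ and an open set $Q$, let $\mu(P,Q,\eps)$ be the maximal dimension of a subspace of $H^2_0(Q)$ whose non-zero elements satisfy
\[
 \|(P-E)\varphi\|<(\gamma-\eps)\|\varphi\| .
\]
By the min-max principle for $(H[U]-E)^2$, we have $N_*(\eps)=\mu(H[U],\R^2,\eps)+O(1)$.

For $p\in\R^2$ with $r=|p|$ large, consider the periodic operator
\[
 P_p=-\operatorname{div}\,(I+2\beta^{\rm s}(p))\nabla+V .
\]
Let $D_p(\eps)$ be its number of states per unit area in the window $|\lambda-E|<\gamma-\eps$. A {\it tile} of size $\ell\in\N$ is a translate of the parallelogram spanned by $\ell$ times a fixed basis of $\Lambda$. Tiles are dilated about their centers.

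We shall use the following localization formula. If $\sum\chi_j^2=1$ and $K=H[U]-E$, then
\begin{equation}\label{ims}
 \sum_j\|K\chi_j\varphi\|^2=\|K\varphi\|^2+2\operatorname{Re}\Bigl\langle K\varphi,\sum_j|\nabla\chi_j|^2\varphi\Bigr\rangle+\sum_j\|[\Delta,\chi_j]\varphi\|^2 .
\end{equation}
It follows by expanding the squares, since $\sum\chi_j\nabla\chi_j=0$ and $\sum\chi_j\Delta\chi_j=-\sum|\nabla\chi_j|^2$. The analogous formula holds for $P_p-E$.

\begin{lem}\label{tile}
Fix $0<\alpha<1/4$. Let $Q$ be a tile with center $p$ and size $\ell\asymp r^{2/3}$. As $r\to\infty$, uniformly for $|\eps|\le\gamma/2$,
\begin{align*}
 \mu(H[U],Q,\eps)&\ge(1-2\alpha)^2\,|Q|\,D_p(\eps+o(1/r)),\\
 \mu(H[U],(1+\alpha)Q,\eps)&\le(1+2\alpha)^2\,|Q|\,D_p(\eps-o(1/r)).
\end{align*}
\end{lem}

\begin{proof}
(1) For any tile $Q'$ of size comparable to $\ell$ we claim that
\begin{equation}\label{polya}
 \mu(P_p,Q',\eps)\le|Q'|\,D_p(\eps)\le\mu\bigl(P_p,(1+\alpha)Q',\eps-C_\alpha\ell^{-2}\bigr).
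\end{equation}
Use $Q'$ as the period cell. Then $|Q'|D_p(\eps)$ is the average, over the quasi-momenta, of the number of eigenvalues of the fiber operator in the window. The domain of each fiber operator contains $H_0^2(Q')$, which gives the first inequality. For the second, pick a fiber with at least the average number of eigenvalues. Multiply the corresponding Bloch functions by a cut-off $\chi$, supported in $(1+\alpha)Q'$, whose translates satisfy $\sum\chi^2=1$. This map is isometric. By \eqref{ims} on the period cell, it increases $\|(P_p-E)\varphi\|^2$ by at most $C_\alpha\ell^{-2}\|\varphi\|^2$.

(2) On $2Q$ we lift $u$ to $\R^2$ and put $\Phi(x)=x+u(x)$. This is a diffeomorphism which differs from a translation by $O(\ell/r)$. On $2Q$ we have
\[
 D\Phi\,D\Phi^T=I+2\beta^{\rm s}(p)+O(\ell/r^2),\qquad\Delta\Phi=O(r^{-2}),\qquad U=V\circ\Phi+o(1/r),
\]
and the Jacobian is constant up to a factor $1+O(\ell/r^2)$. Note that $\ell/r^2$ and $\ell^{-2}$ are both $o(1/r)$. For $F\in H_0^2(\Phi(2Q))$, the chain rule gives
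\[
 \bigl\|K(F\circ\Phi)-((P_p-E)F)\circ\Phi\bigr\|\le o(1/r)\,\|F\|_{H^2},
\]
and $\|F\|_{H^2}\le C(\|(P_p-E)F\|+\|F\|)$. So the quotients $\|K(F\circ\Phi)\|/\|F\circ\Phi\|$ and $\|(P_p-E)F\|/\|F\|$ differ by $o(1/r)$ whenever one of them is at most $2\gamma$.

For large $r$, the set $\Phi((1+\alpha)Q)$ lies in a tile of area at most $(1+2\alpha)^2|Q|$. Also, $\Phi(Q)$ contains $(1+\alpha)Q'$ for a tile $Q'$ of area at least $(1-2\alpha)^2|Q|$. The lemma now follows from \eqref{polya}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $\alpha$, and partition the plane into dyadic tiles $Q$ with centers $p_Q$ and sizes $\ell_Q\asymp\ell_0+|p_Q|^{2/3}$. The constant $\ell_0$ will be chosen below. Since $K$ is local,
\begin{equation}\label{lower}
 \mu(H[U],\R^2,\eps)\ge\sum_Q\mu(H[U],Q,\eps).
\end{equation}

(1) Let $\psi$ and $\Xi$ be as above, and let $\varphi=e^{i\kappa\cdot x}\psi$ with $\kappa\in\R^2$ small. Writing $P_p-E=(P_p-E_*)+\varsigma\gamma$, we compute
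\[
 \operatorname{mean}|(P_p-E)\varphi|^2=\gamma^2+2\varsigma\gamma\bigl(2\kappa\cdot j+\Xi:\beta(p)\bigr)+O(|\kappa|^2+r^{-2}),
\]
where $j=\operatorname{mean}\operatorname{Im}(\bar\psi\nabla\psi)$. The same formula holds for $H$ in place of $P_p$, without the terms involving $p$. In that case the left side is at least $\gamma^2$ for all $\kappa$, so $j=0$.

By Lemma \ref{odd} there is a sector in which $\varsigma\,\Xi:\beta(p)\le-c_1/r$ with $c_1>0$. For $p$ in this sector with $r$ large, $|\kappa|^2\le c_2/r$ and $\eps\le c_1/(2r)$, the fiber of $P_p$ that contains $\varphi$ has an eigenvalue in the window, provided $c_2$ is small. Hence $D_p(\eps)\ge c_3/r$ for these $p$ and $\eps$. We apply Lemma \ref{tile} and \eqref{lower} to the tiles in the sector with $r\le c_1/(4\eps)$. This gives $N_*(\eps)\ge c/\eps$ for small $\eps$.

(2) Now let $E_*$ be non-degenerate. Choose smooth functions $\chi_Q$, supported in $(1+\alpha)Q$, with $\sum\chi_Q^2=1$ and $|\partial^k\chi_Q|\le C_\alpha\ell_Q^{-|k|}$. Their supports have bounded overlap, and overlapping tiles have comparable sizes. Since $\varphi=\sum\chi_Q(\chi_Q\varphi)$, the last two terms of \eqref{ims} are bounded by
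\[
 C_\alpha\sum_Q\ell_Q^{-2}\|\chi_Q\varphi\|_{H^2}^2\le C'_\alpha\sum_Q\ell_Q^{-2}\bigl(\|K\chi_Q\varphi\|^2+\|\chi_Q\varphi\|^2\bigr).
\]
We fix $\ell_0$ so large that $C'_\alpha\ell_Q^{-2}\le1/2$ for all $Q$. Then $\|K\varphi\|^2-(\gamma-\eps)^2\|\varphi\|^2$ is bounded below by a sum of quadratic forms in the functions $\chi_Q\varphi$. Counting negative directions, we get
\begin{equation}\label{upper}
 \mu(H[U],\R^2,\eps)\le\sum_Q\mu\bigl(H[U],(1+\alpha)Q,\eps-C\ell_Q^{-2}\bigr).
\end{equation}
Each term is bounded as $\eps\downarrow0$, so finitely many tiles may be discarded.

The Bloch eigenvalues of $P_p$ near the gap differ by $O(1/r)$ from those of $H$. Hence $D_p(\eps)=0$ for $\eps\ge C/r$. Moreover, for $\eps\ge-1/r$ only quasi-momenta $k_j+\kappa$ with $\kappa=O(r^{-1/2})$ contribute to $D_p(\eps)$. There, by analytic perturbation theory, the eigenvalue equals
\[
 E_*+\varsigma\,\kappa\cdot B_j\kappa+\Xi_j:\beta(p)+O(r^{-3/2}).
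\]
Computing the area of an ellipse, we obtain, uniformly for $\eps\ge-1/r$,
\[
 D_p(\eps)=\sum_j\frac{(-\varsigma\,\Xi_j:\beta(p)-\eps)_+}{4\pi\sqrt{\det B_j}}+o(1/r).
\]
We insert this into \eqref{lower} and \eqref{upper} by means of Lemma \ref{tile}. Only tiles with $r\le C/\eps$ contribute. The function $\beta$ varies by $o(1/r)$ on each tile, and the integral of $o(1/r)$ over $\{r\le C/\eps\}$ is $o(1/\eps)$. So, up to the factors $(1\pm2\alpha)^2$ and an error $o(1/\eps)$, both bounds equal
\[
 \sum_j\int_{\R^2}\frac{(-\varsigma\,\Xi_j:\beta(p)-\eps)_+}{4\pi\sqrt{\det B_j}}\,dp=\frac1{8\pi\eps}\sum_j\int_{|\omega|=1}\frac{(-\varsigma\,\Xi_j:\beta(\omega))_+^2}{\sqrt{\det B_j}}\,d\omega .
\]
Since $\Xi_j:\beta$ is odd, the assertion follows as $\alpha\to0$.
\end{proof}

\section{Appendix: the local density of states}

\begin{proof}[Proof of Lemma \ref{density}]
All operators are bounded below by $-K$, so we may assume $f\in C_c^\infty(\R)$. Let $G_t$ be the free heat kernel. The kernel of $e^{-tH[U]}$ is continuous and bounded by $e^{Kt}G_t(x-y)$; see [S]. Put $p_x=e^{-H[U]}(\cdot,x)$ and $h(\lambda)=e^{2\lambda}f(\lambda)$. Then $f(H[U])$ has the bounded continuous kernel $\langle p_x,h(H[U])p_y\rangle$.

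(1) Let $D$ be the supremum in $(i)$, and let $p'_x$ belong to $U'$. We have $\jap y^nG_t(y)\le CG_{2t}(y)$ for $0<t\le1$. Duhamel's formula therefore gives
\[
 |p_x(y)-p'_x(y)|\le CD\int_0^1G_{1+t}(x-y)\,dt,
\]
and so $\|p_x-p'_x\|\le CD$. It remains to show that
\begin{equation}\label{hs}
 \|(h(H[U])-h(H[U']))\,p_x\|\le CD .
\end{equation}
Let $w\notin\R$ lie in a bounded set, and let $\omega(y)=\jap{c\,|\operatorname{Im}w|\,(y-x)}^n$ with $c>0$ small. Conjugation with $\omega$ changes $H[U']$ by a first order operator with coefficients $O(c\,|\operatorname{Im}w|)$. A Neumann series thus gives the usual Combes--Thomas bound
\[
 \|\omega(H[U']-w)^{-1}\omega^{-1}\|\le2/|\operatorname{Im}w| .
\]
Since $|U-U'|\le CD|\operatorname{Im}w|^{-n}\omega$ and $\|\omega p_x\|\le C$, we obtain
\[
 \|(H[U]-w)^{-1}(U-U')(H[U']-w)^{-1}p_x\|\le CD\,|\operatorname{Im}w|^{-n-2}.
\]
The Helffer--Sj\"ostrand formula [Da, Section 2.2], with an almost analytic extension of $h$ of order $n+2$, now yields \eqref{hs}. This proves $(i)$.

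(2) We first prove $(ii)$ for a linear path $U_s=U_0+sY$. Let $U_s^P$ be the periodic extension of the restriction of $U_s$ to a large cube $Q_P=(-P,P)^d$, and let $H_s(k)$ be its Floquet fibers. Then $\int_{Q_P}\rho_f(U^P_s;x)\,dx$ is the average of $\tr f(H_s(k))$ over $k$, and $\int\rho_{f'}(U_s^P;x)Y(x)\,dx$ is the average of $\tr(f'(H_s(k))Y)$. The fibers have discrete spectrum, so by the Feynman--Hellmann formula
\[
 \frac d{ds}\tr f(H_s(k))=\tr\bigl(f'(H_s(k))Y\bigr).
\]
This gives $(ii)$ for $U_s^P$, with integration over $Q_P$. By $(i)$, the densities converge pointwise as $P\to\infty$, and $|\rho_f(U_T^P;x)-\rho_f(U_0^P;x)|\le C\jap x^{-d-1}$ on $Q_P$. Dominated convergence gives $(ii)$ for $U_s$.

For a general Lipschitz path, apply this to the segments of an inscribed polygon, and write $U_{s_{i+1}}-U_{s_i}=\int_{s_i}^{s_{i+1}}\partial_sU_s\,ds$. By $(i)$, the density $\rho_{f'}$ along the $i$-th segment differs from $\rho_{f'}(U_s;x)$, $s_i\le s\le s_{i+1}$, by $O(s_{i+1}-s_i)$. The formula follows as the mesh tends to zero.
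\end{proof}

\begin{thebibliography}{DGYD}
\bibitem[BaS]{BaS} J. Bardeen and W. Shockley, Deformation potentials and mobilities in non-polar crystals, Phys. Rev. 80 (1950), 72--80.
\bibitem[BiS]{BiS} M. Sh. Birman and M. Z. Solomyak, Remarks on the spectral shift function, J. Soviet Math. 3 (1975), 408--419.
\bibitem[BHZQ]{BHZQ} D. Bulmash, P. Hosur, S.-C. Zhang and X.-L. Qi, Unified topological response theory for gapped and gapless free fermions, arXiv:1410.4202.
\bibitem[DGYD]{DGYD} K. Dasbiswas, D. Goswami, C.-D. Yoo and A. T. Dorsey, Bound states of edge dislocations: the quantum dipole problem in two dimensions, arXiv:0912.3760.
\bibitem[Da]{Da} E. B. Davies, Spectral Theory and Differential Operators, Cambridge University Press, 1995.
\bibitem[DS]{DS} E. B. Davies and B. Simon, Scattering theory for systems with different spatial asymptotics on the left and right, Commun. Math. Phys. 63 (1978), 277--301.
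\bibitem[Dr]{Dr} A. Drouot, The bulk-edge correspondence for continuous dislocated systems, arXiv:1810.10603.
\bibitem[G]{G} D. Gontier, Spectral properties of periodic systems cut at an angle, arXiv:2104.00760.
\bibitem[HK1]{HK1} R. Hempel and M. Kohlmann, A variational approach to dislocation problems for periodic Schr\"odinger operators, arXiv:1009.3581.
\bibitem[HK2]{HK2} R. Hempel and M. Kohlmann, Spectral properties of grain boundaries at small angles of rotation, arXiv:1009.4039.
\bibitem[HKSV]{HKSV} R. Hempel, M. Kohlmann, M. Stautz and J. Voigt, Bound states for nano-tubes with a dislocation, arXiv:1412.6420.
\bibitem[HL]{HL} J. P. Hirth and J. Lothe, Theory of Dislocations, 2nd ed., Wiley, 1982.
\bibitem[Ke]{Ke} J. Kellendonk, Gap labelling and the pressure on the boundary, Commun. Math. Phys. 258 (2005), 751--768.
\bibitem[Ko]{Ko} E. Korotyaev, Lattice dislocations in a 1-dimensional model, Commun. Math. Phys. 213 (2000), 471--489.
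\bibitem[Ku]{Ku} Y. Kubota, The bulk-dislocation correspondence for weak topological insulators on screw-dislocated lattices, arXiv:2103.13277.
\bibitem[L]{L} R. Landauer, Bound states in dislocations, Phys. Rev. 94 (1954), 1386--1388.
\bibitem[R]{R} G. D. Raikov, Eigenvalue asymptotics for the Schr\"odinger operator with perturbed periodic potential, Invent. Math. 110 (1992), 75--93.
\bibitem[RZV]{RZV} Y. Ran, Y. Zhang and A. Vishwanath, Helical metal inside a topological band insulator, arXiv:0810.5121.
\bibitem[RS]{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem[S]{S} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem[TY]{TY} Z. Tao and M. Yang, Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate, arXiv:2608.30189.
\bibitem[TK]{TK} J. C. Y. Teo and C. L. Kane, Topological defects and gapless modes in insulators and superconductors, Phys. Rev. B 82 (2010), 115120.
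\bibitem[T]{T} D. J. Thouless, Quantization of particle transport, Phys. Rev. B 27 (1983), 6083--6087.
\bibitem[ZCS]{ZCS} Y. Zhou, A. Chaduteau and F. Schindler, Topological dislocation response in elementary semiconductors, arXiv:2602.20754.
\end{thebibliography}
\end{document}
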